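\documentclass[12pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\nq}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem{rem}{Remark}

\begin{document}
\addtocounter{section}{-1}

\title[The Change of Coordinates as a Taylor Expansion]
{The Kabanov--Kimura Change of Coordinates as a Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kabanov and Kimura showed that the Gromov--Witten potential of a smooth
projective variety, twisted by the $\kappa$ classes, is the descendant
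potential written in other coordinates. We give a short proof. Along a
straight line in the descendant coordinates, differentiating the exponential
of the $\kappa$ classes amounts to adding one marked point. The theorem is
Taylor's formula along this line. The argument takes place in the cohomology
of the moduli space of stable maps, in every genus and degree, and it allows
odd classes.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\begin{nota}
Throughout, $V$ is a connected smooth complex projective variety, and
cohomology is rational. A Greek index which occurs twice in a term is summed
over a basis of $H^\bullet(V)$.
\end{nota}

\bigskip

The moduli spaces $\M_{g,n}(V,\beta)$ of stable maps carry $\psi$ classes,
which are attached to the marked points, and $\kappa$ classes, which are
integrals over the fibers of the universal curve. Their intersection numbers
form two generating functions, $\F_g(\bx,\bt)$ and $\G_g(\bx,\bs)$.
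Kabanov--Kimura \cite[Thm.~5.4]{KK} proved that an explicit substitution
$\bt=\bt(\bs)$ turns the first into the second. When the variables $\bt$ and
$\bs$ are collected into series $T$ and $S$, the substitution reads
$1-T=e^{-S}$. The case of a point is due to Manin--Zograf
\cite[Thm.~4.1]{MZ}.

The earlier proofs known to us are of two kinds. Those of the first kind
establish a closed formula relating monomials in the $\kappa$ and $\psi$
classes, and then sum it. For a point, Manin--Zograf start from a sum over
partitions due to Kaufmann--Manin--Zagier \cite{KMZ}; see also
Blankers--Cavalieri \cite{BC}, and Alexeev--Guy \cite{AG} for such sums on
spaces of maps. One may also start from Faber's sum over permutations
\cite{AC}, as in \cite[Lem.~2.3]{Pi} and \cite{Ch}.

Proofs of the second kind vary $\bs$. Kabanov--Kimura introduce a potential
containing both sorts of classes, prove a recursion for its coefficients,
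and solve the resulting system of partial differential equations. Teleman
\cite[Sec.~6]{Te}, for field theories on $\M_{g,n}$, and Tonita
\cite[Thm.~1.2]{To}, for twisted Gromov--Witten invariants, have shorter
infinitesimal arguments. They compare the variation of the twisted theory
with the variation of a translated theory.

In this paper we vary $\bt$ instead, along a straight line. Let $E_n(u)$ be
the exponential of the $\kappa$ classes on $\M_{g,n}(V,\beta)$, taken at the
point $\bs$ which corresponds to $u\bt$. If $\pi$ is the universal curve, a
one-line computation gives
\[
\frac{dE_n}{du}=\pi_*\bigl(\psi_{n+1}\,T_{n+1}\,E_{n+1}\bigr),
\]
where $T_{n+1}$ is $T$ inserted at the last marked point. The insertion does
not depend on $u$, so the same formula computes all higher derivatives. The
Taylor series of $E_n$ is then, term by term, the sum which defines $\F_g$.

There is thus no closed formula to prove and sum, as in proofs of the first
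kind. Unlike proofs of the second kind, this one never differentiates the
descendant side, and it neither solves a differential equation nor appeals
to the uniqueness of a solution. The arguments of Teleman and Tonita are the
closest to ours, and over them this is the whole saving. The idea of
differentiating the exponential and pulling it back to the universal curve
is already theirs. The geometric input is not new either. It is the
Arbarello--Cornalba formula for the pull-back of a $\kappa$ class \cite{AC},
extended to stable maps in \cite{KK}. We prove it below, so no result of
\cite{KK} is assumed.

The first section concerns integration along the fibers of a family of
curves.

In the second section, we compare the tautological classes before and after
forgetting one marked point.

In the third section, we state and prove the theorem.

The final section, which the proof does not use, evaluates the unstable
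terms on which conventions for $\F_g$ differ.

\section{Technical Preliminaries}
\label{tech}

Let $p:C\to B$ be a family of proper nodal curves over a proper
Deligne--Mumford stack. We recall the standard push-forward in cohomology
(\cite[Sec.~2]{De}, \cite{FM}). There is a trace map $R^2p_*\nq\to\nq$,
whose stalk at $b$ is evaluation on the fundamental class $[C_b]$ of the
fiber. As $R^ip_*\nq=0$ for $i>2$, it defines a morphism
$Rp_*\nq\to\nq[-2]$, and hence a map
$p_*:H^\bullet(C)\to H^{\bullet-2}(B)$. This map satisfies
\begin{equation}\label{eq:push}
p_*(y\,p^*z)=p_*(y)\,z,\qquad
p_*(D\,y)=\sigma^*y,\qquad
\int_{p^*Z}y=\int_Z p_*y.
\end{equation}
Here $D$ is the divisor class of a section $\sigma$ which avoids the nodes,
and $p^*Z$ is the flat pull-back of an algebraic cycle $Z$ on $B$.

The next lemma, a form of \cite[Lem.~1.2]{KK}, says that $p_*$ is unaffected
by base change and by contracting components.

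\begin{lm}\label{lm:square}
Let $p$ and $p'$ be families as above, and let
\[
\begin{CD}
C' @>h>> C\\
@VV{p'}V @VV{p}V\\
B' @>f>> B
\end{CD}
\]
be a commutative square with $h_*[C'_b]=[C_{f(b)}]$ for all $b\in B'$. Then
$p'_*h^*=f^*p_*$.
\end{lm}

\begin{proof}
Each side is induced by a morphism $f^{-1}Rp_*\nq\to\nq[-2]$. The source has
no cohomology above degree $2$, so such a morphism is determined by the map
of sheaves $f^{-1}R^2p_*\nq\to\nq$ which it induces. On the stalk
$H^2(C_{f(b)})$, the two maps are evaluation on $h_*[C'_b]$ and on
$[C_{f(b)}]$.
\end{proof}

\section{Tautological Classes}
\label{taut}

Call $(g,n,\beta)$ \emph{stable} if $\beta\ne0$ or $2g-2+n>0$. Fix such a
triple, and write $M_m:=\M_{g,m}(V,\beta)$ for $m\ge n$. Every morphism which
forgets the last marked point is denoted by $\pi$.

We use the following basic facts (\cite{BM}, \cite{Be},
\cite[Ch.~VI]{Ma}). The morphism $\pi:M_{n+1}\to M_n$ is the universal curve,
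and $[M_{n+1}]^{virt}=\pi^*[M_n]^{virt}$. For $i\le n$, let $\sigma_i$ be its
$i$-th section and $D_i$ the divisor class of that section. Let $\psi_i$
denote the first Chern class of the cotangent line at the $i$-th point. Then
\begin{equation}\label{eq:psi}
ev_i\circ\pi=ev_i,\qquad
\psi_i=\pi^*\psi_i+D_i,\qquad
\psi_iD_i=\psi_{n+1}D_i=0.
\end{equation}

\begin{df}
Let $\theta$ be an even variable. For $F=\sum_a\theta^a\gamma_a$ in
$H^\bullet(V)[\theta]$, define classes on $M_n$ by
\[
F_i:=\sum_a\psi_i^a\,ev_i^*\gamma_a,\qquad
\kappa(F):=\pi_*(\psi_{n+1}F_{n+1}).
\]
\end{df}

The map $F\mapsto F_i$ is a ring homomorphism, and $\kappa$ is linear. The
class $\kappa(\theta^a\gamma)$ is the class $\kappa_a(\gamma)$ of \cite{KK}.

\begin{lm}\label{lm:forget}
The following equalities hold on $M_{n+1}$:
\begin{align}
\psi_{n+1}F_i&=\psi_{n+1}\,\pi^*F_i\qquad(i\le n),\label{eq:a}\\
\kappa(F)&=\pi^*\kappa(F)+F_{n+1}.\label{eq:b}
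\end{align}
\end{lm}

\begin{proof}
By \eqref{eq:psi}, the difference $F_i-\pi^*F_i$ is a multiple of $D_i$, so
both $\psi_{n+1}$ and $\psi_i$ annihilate it. The first of these statements
is \eqref{eq:a}.

Apply the second to the morphism $\rho:M_{n+2}\to M_{n+1}$ which forgets the
point $n+1$ and gives its label to the point $n+2$. Together with
\eqref{eq:psi} for $\rho$, it yields
\[
\psi_{n+2}F_{n+2}=\psi_{n+2}\,\rho^*F_{n+1}
=\rho^*(\psi_{n+1}F_{n+1})+D_{n+1}\,\rho^*F_{n+1},
\]
where $D_{n+1}$ is the divisor on which the last two points have come
together. Push this forward by $\pi:M_{n+2}\to M_{n+1}$. The left side gives
$\kappa(F)$. We have $\pi\rho=\pi\pi$, and on each fiber of $\pi$ the
morphism $\rho$ is an isomorphism or the contraction of one component. By
Lem.~\ref{lm:square}, the first term on the right gives $\pi^*\kappa(F)$. By
\eqref{eq:push}, the second gives $\sigma_{n+1}^*\rho^*F_{n+1}=F_{n+1}$,
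since $\rho\,\sigma_{n+1}$ is the identity.
\end{proof}

\section{The Change of Coordinates}
\label{change}

Choose a homogeneous basis $\{e_\alpha\}$ of $H^\bullet(V)$ with $e_0=1$.
Let $\bx=(x^\alpha)$, $\bt=(t_d^\alpha)_{d\ge1}$ and
$\bs=(s_a^\alpha)_{a\ge0}$ be supercommuting variables, each with the parity
of the corresponding $e_\alpha$. Put
\[
X:=e_\alpha x^\alpha,\qquad
T:=\sum_{d\ge1}\theta^{d-1}e_\alpha t_d^\alpha,\qquad
S:=\sum_{a\ge0}\theta^ae_\alpha s_a^\alpha .
\]
All operations on classes extend to formal series coefficient by
coefficient, with the variables written on the right. The series $X$, $T$
and $S$ are even, so everything built from them commutes.

\begin{df}\label{df:potentials}
For given $n$, let $Y_k:=\prod_{i=n+1}^{n+k}\psi_iT_i$ on $M_{n+k}$, with
$Y_0=1$. The two potentials are
\begin{align*}
\F_g(\bx,\bt)&:=\sum_{n,\beta}\frac{q^\beta}{n!}\sum_{k\ge0}\frac1{k!}
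\int_{[M_{n+k}]^{virt}}X_1\cdots X_n\,Y_k,\\
\G_g(\bx,\bs)&:=\sum_{n,\beta}\frac{q^\beta}{n!}
\int_{[M_n]^{virt}}X_1\cdots X_n\,\exp\kappa(S),
\end{align*}
where $(g,n,\beta)$ runs over the stable triples of genus $g$, and the formal
symbol $q^\beta$ records the degree.
\end{df}

\begin{rem}
These are the series of \cite[Sec.~5]{KK}. The sign rule there lists the
variables in the order opposite to that of the classes. Expanding our
products gives the same rule, because $(y\xi)(z\eta)=yz\,\eta\xi$ for
classes $y,z$ and variables $\xi,\eta$ of matching parities.
\end{rem}

\begin{thm}[Kabanov--Kimura]\label{thm:change}
Define $\bt(\bs)$ by
\begin{equation}\label{eq:change}
e_0-\sum_{d\ge1}\theta^{d-1}t_d^\mu e_\mu
=\exp\Bigl(-\sum_{a\ge0}\theta^as_a^\alpha e_\alpha\Bigr).
\end{equation}
In each genus $g\ge0$ one has $\F_g(\bx,\bt(\bs))=\G_g(\bx,\bs)$.
\end{thm}

Moving the variables in \eqref{eq:change} to the right of the basis vectors
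amounts to applying the ring automorphism $(-1)^{\deg}$ of $H^\bullet(V)$.
So \eqref{eq:change} says that $S=-\log(1-T)$. We first prove the theorem at
the level of classes. Write $\pi_*^k$ for $k$ successive push-forwards.

\begin{lm}\label{lm:taylor}
If $S=-\log(1-T)$, then on $M_n$
\begin{equation}\label{eq:class}
\exp\kappa(S)=\sum_{k\ge0}\frac1{k!}\,\pi_*^k\,Y_k .
\end{equation}
\end{lm}

\begin{proof}
Let $u$ be an even variable, and on each $M_m$, $m\ge n$, set
\[
E_m(u):=\exp\kappa\bigl(-\log(1-uT)\bigr).
\]
Exponentiating \eqref{eq:b} gives $E_{m+1}=\pi^*E_m/(1-uT_{m+1})$. By the
projection formula,
\[
\frac{dE_m}{du}
=\kappa\Bigl(\frac{T}{1-uT}\Bigr)E_m
=\pi_*\Bigl(\frac{\psi_{m+1}T_{m+1}}{1-uT_{m+1}}\,\pi^*E_m\Bigr)
=\pi_*(\psi_{m+1}T_{m+1}E_{m+1}).
\]
Take $m=n+k$ and multiply by $Y_k$, which does not depend on $u$. Equation
\eqref{eq:a} with $F=\theta T$, applied to each factor of $Y_k$, shows that
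$\psi_{m+1}T_{m+1}\,\pi^*Y_k=Y_{k+1}$. Hence
\[
\frac{d}{du}(Y_kE_{n+k})=\pi_*(Y_{k+1}E_{n+k+1}),
\qquad\text{and so}\qquad
\frac{d^kE_n}{du^k}=\pi_*^k(Y_kE_{n+k}).
\]
Since $E_{n+k}(0)=1$, equation \eqref{eq:class} is Taylor's formula for
$E_n(1)$. That formula applies because the coefficient in $E_n(u)$ of each
monomial in $\bt$ is a polynomial in $u$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:change}]
Multiply \eqref{eq:class} by $X_1\cdots X_n$ and integrate over
$[M_n]^{virt}$. The classes $X_i$ and the virtual class are compatible with
pull-back by $\pi$. So \eqref{eq:push} turns the $k$-th term on the right
into $\frac1{k!}\int_{[M_{n+k}]^{virt}}X_1\cdots X_n\,Y_k$. Now multiply by
$q^\beta/n!$ and sum over $n$ and $\beta$.
\end{proof}

\begin{rem}
Before integrating, one may multiply \eqref{eq:class} by any other class on
$M_n$. A second exponential of $\kappa$ classes gives the identity
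$\K_g(\bx,\bt(\bs),\bs')=\G_g(\bx,\bs+\bs')$ for the mixed potential $\K_g$
of \cite{KK}.
\end{rem}

\begin{rem}
If $T$ is a scalar $t$ and $c=2g-2+n$, then $\kappa(1)=c$, and
\eqref{eq:class} is the binomial series
$(1-t)^{-c}=\sum_k c(c+1)\cdots(c+k-1)\,t^k/k!$. In this case the argument
above is the usual derivation of that series by repeated differentiation.
\end{rem}

\section{The Unstable Terms}
\label{unstable}

The correlators of \cite{KK} are integrals over $\M_{g,n}(V,\beta)$, where
$n$ counts only the insertions of $X$. This is why only stable triples occur
in Def.~\ref{df:potentials}. The descendant potential is often taken to
include every term for which $(g,n+k,\beta)$ is stable. Denote this larger
sum by $\F_g^+$.

\begin{prop}
Let $\chi(V)$ be the topological Euler characteristic of $V$. Then
\[
\F_g^+(\bx,\bt(\bs))=\G_g(\bx,\bs)+\delta_{g,1}\,\frac{\chi(V)}{24}\,s_0^0 .
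\]
\end{prop}

\begin{proof}
The terms of $\F^+_g-\F_g$ have $\beta=0$ and $2g-2+n\le0$. For them
$M_{n+k}=\M_{g,n+k}\times V$, and $Y_k$ is divisible by a product of $k$
$\psi$ classes from the first factor. If $g=0$, this factor has dimension
$n+k-3<k$, so the term vanishes.

There remains the case $g=1$, $n=0$, $k\ge1$. Here $\psi_1\cdots\psi_k$ has
top degree on $\M_{1,k}$. Its integral is $(k-1)!/24$, by the dilaton
equation and $\int_{\M_{1,1}}\psi_1=1/24$. The virtual class is Poincar\'e
dual to $c_r(V)-\lambda_1c_{r-1}(V)$, where $r=\dim V$ and $\lambda_1$ is the
Hodge class \cite{Be}. For degree reasons only $c_r(V)$ and the term
$e_0t_1^0$ of $T$ contribute. Therefore
\[
\F_1^+-\F_1=\frac{\chi(V)}{24}\sum_{k\ge1}\frac{(t_1^0)^k}{k}
=-\frac{\chi(V)}{24}\log(1-t_1^0).
\]
By \eqref{eq:change} we have $1-t_1^0=\exp(-s_0^0)$, and
Thm.~\ref{thm:change} completes the proof.
\end{proof}

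Thus the theorem holds for $\F_g^+$ as well, once the unstable integral of
$\kappa_0(e_0)$ for $(g,n,\beta)=(1,0,0)$ is assigned the value
$\chi(V)/24$. For a point, this is the convention of \cite{BC}.

\end{document}
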